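\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tX}{\widetilde{X}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Topological type of the generic discriminant\footnotetext{
2020 \emph{Mathematics Subject Classification:} Primary 32S15; Secondary 14H20, 32S25.
Key words and phrases: discriminant, finite morphism, equisingularity,
Newton--Puiseux root, inner rate, fundamental cycle.}}
\author{Claude}
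\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $(g,f)\colon(X,0)\to(\bC^2,0)$ be a finite morphism on a normal
surface germ. We describe the Newton--Puiseux roots of its discriminant in terms
of the position of the critical curve, and show that the coefficients in this
description vary independently under equisingular deformations. When $X$ is
smooth or rational, we compute the topological type of the generic discriminant
of every equisingularity class from the resolution graph of $gf=0$. For the
morphisms $(\ell,f)$ of the plane with $\ell=0$ smooth we obtain a closed
formula, and we determine the classes on which the topological type of the
discriminant is constant.
\end{abstract}

\section{Introduction}

Let $\varphi=(g,f)\colon(X,0)\to(\bC^2,0)$ be a finite morphism on a normal
complex surface germ, and let $u=g$, $v=f$ be the coordinates of the target. The
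\emph{critical curve} of $\varphi$ is the divisor of $dg\wedge df$, from which we
omit the branches of $gf=0$. (These occur only if $g$ or $f$ is not reduced.) Its
direct image $\cD(u,v)=0$ is the \emph{discriminant}. By the \emph{type} of the
discriminant we mean the equisingularity type of $uv\cD=0$, with the two axes
marked. In the classical case $X=\bC^2$, the curve $f=0$ is reduced and singular,
and $g=\ell$ defines a smooth curve.

The Newton diagram of $\cD$, called the \emph{jacobian Newton diagram}, is
constant on the equisingularity class of $(g,f)$ (see \cite{T}, \cite{Me},
\cite{Gw} and, for singular $X$, \cite{Mi}). The type of the discriminant is not.
The diagram determines it when $\cD$ is non-degenerate in the sense of
Kouchnirenko, but Garc\'{\i}a Barroso, Gwo\'zdziewicz and Lenarcik \cite{GGL}
showed that this is rare: for $(\ell,f)$ with $f$ irreducible it never happens in
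multiplicity greater than four. Their study of the initial Newton polynomial of
$\cD$ was continued in \cite{GGP} and \cite{GP}. Less is known about the higher
terms. Garc\'{\i}a Barroso and Hern\'andez Iglesias \cite{GH} treated the branches
of multiplicity at most four, and those whose Milnor and Tjurina numbers differ
by at most two. Bondil \cite{B} treated generic projections of minimal surface
singularities. Delgado and Maugendre \cite{DM2} recover the type for a given
morphism from a sequence of pencils, which depends on its equations.

We determine the type of the generic discriminant from topological data, as
Casas-Alvero \cite{CA} did for the polar curve of a generic branch. The first
result holds for every normal $X$. Resolve $gf=0$ together with the critical
curve. Each component of the total transform has an \emph{inner rate}, which is
computed from the resolution graph. A \emph{block} $B$ of height $h(B)=h$ is a
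maximal connected union of components of rate greater than $h$ which avoids the
strict transform of $f=0$ and near which $g^h$ is single-valued.

\begin{Theorem}\label{A}
There are complex numbers $c_B$, one for each block, such that the image of every
branch $\Gamma$ of the critical curve has the Newton--Puiseux root
\[
v_\Gamma(u)=\sum_{B\supset\Gamma}c_B\,u^{h(B)} .
\]
Any finitely many of the $c_B$ can be varied independently, the others being
fixed, by an equisingular deformation of $\varphi$ and its critical curve.
\end{Theorem}

So the position of the critical curve determines the generic type
(Corollary~\ref{contacts}). This position still varies within an equisingularity
class. Let $G$ be a resolution graph of $gf=0$ alone. Its \emph{zones} are the
connected components of the union of the exceptional curves that are dicritical
for no pencil $\langle f^M,g^L\rangle$. When the zones contract to rational
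singularities we define a finite set $R(G)$ of Puiseux polynomials, by a
recursion on their fundamental cycles. We also define \emph{general} morphisms by
explicit conditions.

\begin{Theorem}\label{B}
Assume that the zones of $G$ are rational, which is always so if $X$ is smooth or
rational.
\begin{enumerate}
\item The discriminant of a general morphism with graph $G$ is reduced and has
the type of the curve whose branches have the roots $R(G)$.
\item In an equisingular family over a connected manifold, the general members
form an open set which is empty or dense.
\item Every morphism with graph $G$ has an equisingular deformation over a disc
in which the general members are dense.
\end{enumerate}
\end{Theorem}

The deformations in these theorems may change the analytic type of a singular
$X$. For $X=\bC^2$ they are ordinary deformations of the power series $g$ and
$f$. The hypothesis on the zones cannot be dropped: Example~\ref{elliptic} gives
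a class with two different generic types.

In the classical case the recursion can be solved. The minimal resolution graph
of $\ell f=0$ consists of the \emph{trunk}, which is the union of the paths from
the arrow of $\ell$ to the arrows of $f$, and of chains attached to it, the
\emph{dead arcs}. Let $a_i$, $b_i$ be the orders of $\ell$, $f$ along the
exceptional curve $E_i$, and put
\[
d_i=\begin{cases}
(\text{valency of $E_i$ in the trunk, arrows included})-2&\text{on the trunk,}\\
-E_i^2-1&\text{if $E_i$ begins a dead arc,}\\
-E_i^2-2&\text{otherwise.}
\end{cases}
\]

\begin{Theorem}\label{C}
The discriminant of a general morphism $(\ell,f)$ has the type of the curve which
has, for every $E_i$, exactly $d_i$ branches of the form
\[
v=u^{b_i/a_i}\bigl(c+c'u^{1/a_i}\bigr).
\]
Here $c,c'>0$, the numbers $c'$ are pairwise different, and two branches have the
same $c$ if and only if they come from the same dead arc. In particular every
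branch has at most two Puiseux pairs.
\end{Theorem}

\begin{Theorem}\label{D}
The topological type of the discriminant is constant on the equisingularity class
of $(\ell,f)$ if and only if no compact edge of the jacobian Newton diagram has
an interior lattice point. Otherwise the class has reduced discriminants of
infinitely many topological types.
\end{Theorem}

For irreducible $f$ this lattice condition is the criterion for non-degeneracy in
\cite[Theorem 1.1]{GGL}. Thus the branches found there are the only ones whose
topology determines that of the discriminant.

Section~\ref{prelim} fixes the notation and describes the regluing of
resolutions, by which our deformations are built. Theorem~\ref{A} is proved in
Section~\ref{roots}. In Section~\ref{general} we define general morphisms and
compute their discriminants, and in Section~\ref{density} we complete the proof
of Theorem~\ref{B}. Sections~\ref{classical} and~\ref{constancy} contain the
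proofs of Theorems~\ref{C} and~\ref{D}, and a formula for irreducible curves in
terms of the semigroup.

\section{Preliminaries}\label{prelim}

\subsection{Resolution graphs}

A \emph{resolution} of $\varphi$ is a resolution $\pi\colon(\tX,E)\to(X,0)$ in
which $E=\pi^{-1}(0)$ is a curve and $D=\pi^{-1}\{gf=0\}$ has simple normal
crossings. Functions on $X$ are regarded as functions on $\tX$. Let $D_j$ be the
components of $D$. The compact ones are also written $E_j$, and the others are
the \emph{arrows}. Put $a_j=\ord_{D_j}g$ and $b_j=\ord_{D_j}f$. The \emph{graph}
$G$ records the intersections of the $D_j$, the numbers $a_j$, $b_j$, and the
genus $\gamma_i$ of each $E_i$. The relations
\begin{equation}\label{balance}
\sum_j a_j\,D_j\cdot E_i=\sum_j b_j\,D_j\cdot E_i=0
\end{equation}
determine the self-intersections. The number $q_j=b_j/a_j\in[0,\infty]$ is the
(Hironaka) \emph{quotient} of $D_j$. Note that $dg\wedge df$ has order $m-1$
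along an arrow of multiplicity $m$.

Two morphisms are \emph{equisingular} if they have resolutions with the same
graph. By Grauert's criterion \cite{Gr}, a smooth surface with two functions
whose divisors have the graph $G$ is, near its compact curves, a resolution of a
finite morphism.

Let $Z$ be a connected union of curves $E_i$. Since the intersection form is
negative definite, a divisor $A$ supported on $Z$ with $A\cdot E_i\le0$ for all
$E_i\subset Z$ is effective. The smallest nonzero such divisor is the
\emph{fundamental cycle} $F_Z=\sum\zeta_jE_j$. A function vanishing on $Z$ has
order at least $\zeta_j$ along $E_j$.

\subsection{Equisingular families and regluing}\label{reglue}

An \emph{equisingular family} over a connected manifold $T$ is a holomorphic
submersion $\cX\to T$ with two holomorphic functions $g,f$ on $\cX$, subject to
the following conditions. The divisor $gf=0$ has normal crossings relative to
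$T$. It contains hypersurfaces $\cE_i$ which are proper over $T$, and the germ of
every fibre along $\bigcup\cE_i$ is a resolution with graph $G$. If $T$ is a
polydisc, we speak of an \emph{equisingular deformation} of the central member.

We construct deformations by changing transition maps, in the manner of Kodaira
and Spencer; for resolutions of singularities compare \cite{La}. Take finitely
many disjoint circles in $E$, each bounding a small disc in some $E_i$ and
passing through no double point of $D$. They cut $E$ into compact pieces. Suppose
that we are given
\begin{itemize}
\item for each piece, a deformation over a polydisc $T$ of a neighbourhood of
that piece, with functions $g_t,f_t$ whose divisors have relative normal
crossings and the multiplicities prescribed by $G$;
\item for each circle, an isomorphism over $T$ between its neighbourhoods in the
two adjacent deformations, which matches the functions and is the identity for
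$t=0$.
\end{itemize}
Choose representatives defined by $|g_t|<\varepsilon$, $|t|<\varepsilon$ which
overlap only in thin collars around the circles. For small $\varepsilon$ they
glue to a manifold, submersive over a smaller polydisc, on which $g_t$ and $f_t$
are defined. By \eqref{balance} this is an equisingular deformation.

\subsection{Rational configurations}

We call $Z$ \emph{rational} if it contracts to a rational singularity or to a
smooth point. We use the following facts (see \cite{A}, \cite{Li}). The curve $Z$
is rational if and only if every positive cycle on it has arithmetic genus at
most $0$. So rationality depends only on the graph and passes to connected unions
of components of $Z$. If $Z$ is rational, then it is a tree of projective lines,
and on the germ of $\tX$ along $Z$
\begin{itemize}
\item $H^1(\cO)=0$;
\item the functions vanishing on $Z$ generate $\cO(-F_Z)$;
\item a divisor $A$ with $A\cdot E_i=0$ for all $E_i\subset Z$ is principal.
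\end{itemize}

\begin{Lemma}\label{extend}
Let $\cX\to T$ be an equisingular deformation, and let $E$ be rational. Then
every function on the germ $(\tX,E)$ extends to the germ $(\cX,E)$. If $X=\bC^2$,
the deformation is given for small $t$ by two series of $\bC\{x,y,t\}$.
\end{Lemma}

\begin{proof}
Let $t_1$ be a coordinate of $T$ and $\cX'=\{t_1=0\}$. By induction on $\dim T$
we may assume that $H^1(E,\cO_{\cX'})=0$ and that functions extend to $\cX'$. The
map $(g,f,t)$ has the compact fibre $E$ over the origin, so it is proper after
shrinking. By Grauert's coherence theorem $H^1(E,\cO_\cX)$ is a finite
$\bC\{u,v,t\}$-module. The sequence
\[
0\to\cO_\cX\xrightarrow{\ t_1\ }\cO_\cX\to\cO_{\cX'}\to0
\]
shows that $t_1$ acts on it surjectively. It therefore vanishes by Nakayama's
lemma, and functions extend from $\cX'$ to $\cX$.

Let $X=\bC^2$. Extend $x$ and $y$, and subtract functions of $t$ so that they
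vanish on $\bigcup\cE_i$. The map $(x,y,t)$ is proper over a neighbourhood of the
origin. It has degree one, as does its restriction to each nearby fibre, because
$\pi$ is an isomorphism outside $E$. Hence $g$ and $f$ are holomorphic functions
of $x,y,t$. On the contraction of each fibre the map $(x,y)$ is finite, since
$(g,f)$ factors through it. Being of degree one, it is an isomorphism.
\end{proof}

\section{Newton--Puiseux roots of the discriminant}\label{roots}

In this section only, the resolution also resolves the critical curve. The strict
transforms of its branches are included in $D$ as further arrows, with $a_j=b_j=0$.
Put
\[
\eta=\frac{dg}{g}\wedge df,\qquad \kappa_j=1+\ord_{D_j}\eta,\qquad
\rho_j=\kappa_j/a_j .
\]
The number $\rho_j$ is the \emph{inner rate} of $D_j$ (see \cite{BFP},
\cite{Ch}). It is $0$ on the arrows of $g$ and $\infty$ on the other arrows. The
divisor of $\eta$ is $\sum(\kappa_j-1)D_j$. So the adjunction formula computes
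the $\kappa_j$ from the graph and the multiplicities of the critical branches.
Since $\eta/f$ has logarithmic poles, we have
\begin{equation}\label{rhoq}
\rho_i\ge q_i>0\qquad\text{for every }E_i .
\end{equation}

\begin{Definition}
Let $h>0$ be rational, and let $C$ be a connected component of
$\bigcup_{\rho_j>h}D_j$. The pair $B=(C,h)$ is a \emph{block} if $C$ contains no
arrow of $f$ and $g^h$ has a single-valued holomorphic branch near $C\cap E$. We
write $h(B)=h$, and $B\supset\Gamma$ if $C\supset\Gamma$.
\end{Definition}

The condition on $g^h$ is topological. If $C\cap E$ is simply connected, for
instance if $X$ is smooth or rational, it says that $ha_j\in\bZ$ for every $D_j$
that meets $C$.

As $h$ varies, only finitely many sets $C$ occur, and any two of them are nested
or disjoint. Let $N(C)$ be the largest $N$ such that $g$ has an $N$-th root near
$C\cap E$. If $C'\subset C$, then $N(C)$ divides $N(C')$. Starting from the
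largest sets, choose these roots so that the root on $C$ is a power of the root
on $C'$. This fixes $g^h$ for every block. A critical branch $\Gamma$ is itself
one of the sets $C$, and the chosen root of $g$ is a parameter on it. Expanding
$f|_\Gamma$ in this parameter gives a Newton--Puiseux root $v_\Gamma(u)$ of
$\varphi(\Gamma)$.

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{The expansion.} At a point $p\in E_i$ choose coordinates with
$E_i=\{z_1=0\}$ and $g=z_1^{a_i}z_2^{a_j}$. Here $\{z_2=0\}$ is the second
component $D_j$ through $p$; if there is none, read $a_j=0$. Write
$f=\lambda_p+f_p$, where $\lambda_p$ collects the terms of the Taylor series that
are constant multiples of rational powers of $g$. Since
\[
\frac{dg}{g}\wedge d(z_1^mz_2^n)
=(a_in-a_jm)\,z_1^mz_2^n\,\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2},
\]
the series $f_p$ has order $\kappa_l$ along each component $D_l$ through $p$.

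Fix $h$ and a component $C$ of $\bigcup_{\rho_j>h}D_j$. Let $\lambda_p^{\le h}$
be the sum of the terms $cg^k$ of $\lambda_p$ with $k\le h$, and let
$\lambda_p^h$ be the term with $k=h$. If $p\in E_i\subset C$, then
$f-\lambda_p^{\le h}$ has order greater than $ha_i$ along $E_i$. Take $p'\in E_i$
close to $p$. At $p'$ the difference $\lambda_p^{\le h}-\lambda_{p'}^{\le h}$ is
a linear combination of powers $g^k$ with $k\le h$, and its order is greater than
$ha_i$. So it vanishes term by term.

Hence the germs $\lambda_p^h$ define one holomorphic function near the connected
set $C\cap E$. Suppose that it is not zero. Then $g^h$ has a single-valued branch
there. Moreover $C$ contains no arrow of $f$, because at the foot of such an
arrow $g=z_1^{a_i}$ and $z_2$ divides $f$, so that $\lambda_p=0$. Thus our
function is $c_Bg^h$ if $B=(C,h)$ is a block, and is zero otherwise. At the foot
of a critical branch $\Gamma=\{z_2=0\}$ we have $\lambda_p=f(z_1,0)=v_\Gamma(g)$.
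This gives the expansion.

\smallskip
\emph{The deformation.} Fix finitely many blocks. Blowing up a double point of
$D$ creates a curve whose pair $(a,\kappa)$ is the sum of the pairs of its two
neighbours. This neither joins nor separates the components $C$, and the branches
of $g^h$ pull back. By repeated blow-ups every rational number strictly between
the rates of two adjacent components becomes a rate. So we may assume, for each
of our blocks $B=(C,h)$, that all the components of $D$ adjacent to $C$ are
compact and have rate exactly $h$.

We claim that $g^h/f$ is holomorphic near $C\cap E$. Its order $ha_j-b_j$ is
non-negative on the adjacent components, by \eqref{rhoq}, and is zero on the
critical arrows. Hence the part $A$ of its divisor supported on the compact
curves $E_i\subset C$ satisfies $A\cdot E_i\le0$ for all of them. So $A\ge0$, as
claimed.

Around each point where $C$ meets an adjacent curve $E_j$ draw a small circle in
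$E_j$. The circles of all our blocks can be taken disjoint. The union of
$C\cap E$ and the discs bounded by the circles of $B$ will be called the
\emph{inside} of $B$. Near such a circle define a vector field $\xi$ by
\[
\xi g=0,\qquad \xi f=g^h .
\]
Locally $g=z_1^{a_j}$, and $\partial f/\partial z_2$ is a unit times
$z_1^{\kappa_j}=z_1^{ha_j}$. So $\xi$ is a unit times $\partial/\partial z_2$. In
particular it is holomorphic and tangent to $E_j$. Its flow $\Phi_t$ satisfies
$g\circ\Phi_t=g$ and $f\circ\Phi_t=f+tg^h$.

Cut $E$ along all the circles and take one parameter $t_B$ for each block. Near
each piece put
\[
g_t=g,\qquad f_t=f+\sum t_B\,g^{h(B)},
\]
where the sum runs over the blocks whose inside contains the piece. By the claim,
$f_t/f$ is a unit for small $t$. Along a circle of $B$ identify a point $p$ of
the inner side with the point $\Phi_{t_B}(p)$ of the outer side. This matches
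$g_t$ and $f_t$, so Subsection~\ref{reglue} gives an equisingular deformation. On
every piece $dg_t\wedge df_t=dg\wedge df$. Hence the critical curve has the same
arrows and multiplicities as before, and $v_\Gamma$ is replaced by
$v_\Gamma+\sum_{B\supset\Gamma}t_Bu^{h(B)}$.
\end{proof}

Let $N$ be a common multiple of the numbers $N(\Gamma)$. For $\theta^N=1$ denote
by $\theta*v$ the conjugate of $v$ under $u^{1/N}\mapsto\theta u^{1/N}$. Let
$h_0$ be the largest finite inner rate. There are finitely many blocks of height
at most $h_0+1$. By Theorem~\ref{A}, an arbitrarily small deformation makes their
coefficients nonzero and of pairwise different absolute values.

\begin{Corollary}\label{contacts}
For such coefficients, $\ord(v_\Gamma-\theta*v_{\Gamma'})$ is the least height $h$
of a block which contains exactly one of $\Gamma,\Gamma'$, or contains both and
has $\theta*u^h\ne u^h$. Hence the type of the discriminant depends only on the
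blocks and on the multiplicities of the critical branches. For arbitrary
coefficients this height is a lower bound for the order.
\end{Corollary}

\begin{proof}
The coefficient of $u^h$ in the difference vanishes if there is no such block of
height $h$. It does not vanish if there is one and $h\le h_0+1$. All the pairs
$(\Gamma,h)$ with $h\ge h_0$ and $N(\Gamma)h\in\bZ$ are blocks. So a block as in
the statement exists with $h\le h_0+1$, unless $\Gamma=\Gamma'$ and $\theta$
fixes $u^{1/N(\Gamma)}$. In that case there is none and the difference is zero.
\end{proof}

\begin{Example}\label{ex1}
Let $g=xy$ and $f=xy+y^2-x^5$. Four blow-ups along $y=0$ resolve $gf=0$ by a
chain $E_1,\dots,E_4$ with $a_i=b_i=i+1$. The critical curve $2y^2+5x^5=0$ passes
through $E_2\cap E_3$, and blowing up this point gives $E_5$ with $a_5=7$. The
rates of $E_1,\dots,E_5$ are $1,\frac43,\frac54,1,\frac{10}7$. The blocks have
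heights $1,\frac{10}7,\frac{11}7,\dots$. So for every morphism with this graph
and this position of the critical curve, the discriminant has a root
$c_1u+c_2u^{10/7}+c_3u^{11/7}+\cdots$.
\end{Example}

\section{General morphisms}\label{general}

From now on $D=\pi^{-1}\{gf=0\}$ again. For each positive fraction $q=L/M$ in
lowest terms fix integers $L',M'$ with $ML'-LM'=1$, and put
\begin{equation}\label{toric}
s=g^{L'}f^{-M'},\quad \tau=f^Mg^{-L},\qquad\text{so that}\qquad
g=s^M\tau^{M'},\quad f=s^L\tau^{L'} .
\end{equation}
Near $E_i$ we always take $q=q_i$. Then $s$ has order $e_i=\gcd(a_i,b_i)=a_i/M$
along $E_i$. The zeros and poles of $\tau|_{E_i}$ are the points where $E_i$
meets a component of $D$ with a different quotient. Let $k_i$ be their number. We
call $E_i$ \emph{dicritical} if $k_i>0$, that is, if $\tau|_{E_i}$ is not
constant. A curve carrying an arrow is dicritical.

The \emph{special sets} of $\varphi$ are
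\begin{itemize}
\item the \emph{zones}: the connected components of the union of the
non-dicritical $E_i$;
\item the \emph{flat nodes}: the intersection points of two dicritical curves
with the same quotient;
\item the \emph{free critical points}: the smooth points of $D$ on a dicritical
$E_i$ that are critical for $\tau|_{E_i}$.
\end{itemize}
Such sets are used in the study of pencils in \cite{LW} and \cite{DM1}. All the
components of $D$ that meet a special set $P$ have the same quotient. So near $P$
we have $D=\{s=0\}$, and $\tau$ is a unit which is constant on $P$. Put
\[
\psi=\tau-\tau(P),\qquad \varphi_P=(s,\psi).
\]
This is a finite morphism on the germ obtained by contracting $P$. The passage
from $\varphi$ to $\varphi_P$ is a local form of the iteration of pencils in
\cite{DM2}.

\begin{Lemma}\label{special}
The strict transform of the critical curve meets $E$ only in special sets. Near a
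special set it is the divisor of $ds\wedge d\psi$ without the components of
$s=0$.
\end{Lemma}

\begin{proof}
Outside $D$ the critical curve is the divisor of
$\omega=\frac{dg}g\wedge\frac{df}f=\frac{ds}s\wedge\frac{d\tau}\tau$. This gives
the second assertion. The form $\omega$ is a holomorphic section of
$\Omega^2(\log D)$. At a point of $D_i\cap D_j$ its value is $a_ib_j-a_jb_i$
times a generator, which is nonzero if $q_i\ne q_j$. Its residue along $E_i$ is
$e_i\,d\tau/\tau$. So on $E$ it vanishes only in special sets.
\end{proof}

Assume, until Example~\ref{elliptic}, that all zones are rational. To a zone $Z$
we attach a new graph $G_Z$. Its compact curves are the $E_j\subset Z$. Its first
divisor is that of $s$; thus the germs of the dicritical curves $E_i$ meeting $Z$
become arrows of multiplicity $e_i$. Its second divisor is $F_Z$ together with
$-F_Z\cdot E_j$ simple arrows on each $E_j$. This divisor is principal, so $G_Z$
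is the graph of a finite morphism. It has fewer compact curves than $G$, and its
zones are rational. This allows definitions and proofs by induction on the number
of compact curves.

For a dicritical curve $E_i$ put
\[
r_i=2\gamma_i-2+k_i-\sum(\zeta_j-1),
\]
where the sum runs over the points at which $E_i$ meets a curve $E_j$ of a zone.
If $X$ is smooth or rational, then $r_i=k_i-2$. Indeed, the arithmetic genus of
$F_Z+E_i$ is then $F_Z\cdot E_i-1\le0$, so that each $\zeta_j$ in the sum is $1$.

\begin{Definition}\label{model}
The set $R(G)$ consists of the following Puiseux polynomials:
\begin{center}
\begin{tabular}{ll}
$u^{q_i}\bigl(c+u^{1/a_i}\bigr)$, & $r_i$ of them for each dicritical $E_i$;\\[3pt]
$u^{q_i}\bigl(c+u^{1/(a_i+a_j)}\bigr)$, & one for each flat node in $E_i\cap E_j$;\\[3pt]
$u^{L/M}\bigl(c+\sigma(u^{1/M})\bigr)$, $\sigma\in R(G_Z)$, & for each zone $Z$ of quotient $L/M$.
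\end{tabular}
\end{center}
The polynomials of one zone share a constant $c$. Apart from this, the constants
$c$ are pairwise different positive real numbers.
\end{Definition}

\begin{Definition}\label{gen}
A morphism with a resolution of graph $G$ is \emph{general} if:
\begin{itemize}
\item[(G1)] for every zone $Z$, the germ of $\tX$ along $Z$ is a resolution of
$\varphi_Z$ with graph $G_Z$;
\item[(G2)] at a flat node the restrictions of $\tau$ to both curves are
unramified, and at a free critical point $\tau|_{E_i}$ has a simple critical
point while $d\tau\ne0$;
\item[(G3)] $\tau$ takes different values on different special sets of the same
quotient;
\item[(G4)] $\varphi_Z$ is general for every zone $Z$.
\end{itemize}
\end{Definition}

By induction, these conditions are unaffected when $g$ and $f$ are multiplied by
nonzero constants.

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Take a smooth toric modification $Y\to\bC^2$ which has a divisor for each
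quotient of a special set. With $u,v$ in place of $g,f$, the functions $(s,\tau)$
of \eqref{toric} are coordinates on a chart $\bC\times\bC^*$ of $Y$. In this
chart the preimage of the axes is $s=0$. By Lemma~\ref{special}, the strict
transform of the discriminant is a union of germs $\Delta_P$ at the points
$(0,\tau(P))$. Here $\Delta_P$ is the direct image by $\varphi_P$ of the part of
the critical curve that meets $P$. By (G3) these points of $Y$ are pairwise
different. So an embedded resolution of $uv\cD=0$ is obtained by resolving the
germs $\{s=0\}\cup\Delta_P$ separately. The type of the discriminant therefore
depends only on the quotients of the special sets and on the types of these
germs, with $s=0$ marked.

On a dicritical $E_i$ the form $d\tau/\tau$ has $2\gamma_i-2+k_i$ zeros. By (G1)
it has order $\zeta_j-1$ where $E_i$ meets a curve $E_j$ of a zone. By (G2) there
are then exactly $r_i$ free critical points on $E_i$. At each of them there are
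coordinates with
\[
s=z_1^{e_i},\qquad \psi=\alpha z_1+\beta z_2^2+\cdots,\qquad\alpha\beta\ne0,
\]
where the omitted terms lie in the ideal $(z_1^2,z_1z_2,z_2^3)$. The critical
curve $\partial\psi/\partial z_2=0$ is smooth with parameter $z_1$, and $\psi$
has order one on it. So $\Delta_P$ is reduced and smooth, and its intersection
number with $s=0$ is $e_i$.

At a flat node we can write $s=z_1^{e_i}z_2^{e_j}$ and
$\psi=\alpha z_1+\beta z_2+\cdots$, with $\alpha\beta\ne0$. The critical curve
\[
e_iz_2\frac{\partial\psi}{\partial z_2}-e_jz_1\frac{\partial\psi}{\partial z_1}=0
\]
is smooth and transverse to both axes, and on it
$\psi=\alpha(1+e_j/e_i)z_1+\cdots$. So $\Delta_P$ is reduced and smooth, and its
intersection number with $s=0$ is $e_i+e_j$.

For a zone $Z$ the arrows of $\psi$ are simple, so none of them is critical.
Hence $\Delta_Z$ is the discriminant of $\varphi_Z$. By (G4) and induction it is
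reduced and has the type given by $R(G_Z)$.

Thus $\{s=0\}\cup\Delta_P$ has the type of the union of $s=0$ with the branches
$\psi=\sigma(s)$, where in the three cases $\sigma=s^{1/e_i}$, or
$\sigma=s^{1/(e_i+e_j)}$, or $\sigma$ runs over $R(G_Z)$. Finally, the map
$(s_1,\psi_1)\mapsto(u,v)=\bigl(s_1^M,\,s_1^L(c+\psi_1)\bigr)$ lifts to $Y$ as
$s=s_1(c+\psi_1)^{-M'}$, $\tau=(c+\psi_1)^M$. This is an isomorphism onto the
germ of $Y$ at $(0,c^M)$, and it takes $s_1=0$ to $s=0$. Hence the curve with the
roots $R(G)$ has germs of the same types, at pairwise different points of the
same divisors of $Y$.
\end{proof}

\begin{Example}
In the class of Example~\ref{ex1} the curves $E_1$, $E_4$ are dicritical, with
$r_1=r_4=0$, and $Z=E_2\cup E_3$ is a zone of quotient $1$. In $G_Z$ the two
curves have $(a,b)=(3,1)$ and $(4,1)$, and both have $k=3$. So the generic
discriminant has the type of the two branches $v=u+u^{4/3}$ and $v=u+u^{5/4}$.
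One checks directly that adding $tx^2y$ to $f$, with $t\ne0$, produces this type.
\end{Example}

\begin{Example}
Let $X$ be the rational double point $\mathbf E_8$, and let $g,f$ be general
elements of its maximal ideal. The only zone is an $\mathbf E_7$ configuration,
of quotient $1$. Its graph $G_Z$ has one zone $Z'$, a single $(-2)$-curve of
quotient $2/3$, and $R(G_{Z'})$ has one element. All the other numbers $r_i$
vanish. The recursion gives one branch $v=cu+c'u^{5/3}+\cdots$, in agreement with
the equation $x^2+y^3+z^5=0$.
\end{Example}

\section{Density of general morphisms}\label{density}

We say that a condition on $t\in T$ is \emph{good} if it holds on an open set
which is empty or dense. The next lemma contains Theorem~\ref{B}(2).

\begin{Lemma}\label{open}
Let $T$ be a connected manifold.
\begin{enumerate}
\item[(a)] Let $\cU\to T$ be a family of neighbourhoods of a zone $Z$, with a
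function $s$ whose divisor has relative normal crossings and is as in $G_Z$. Let
$\psi$ be any holomorphic function on $\cU$ which vanishes on the compact curves.
Then the condition that $(s,\psi)$ has graph $G_Z$ and is general is good.
\item[(b)] In an equisingular family over $T$ with graph $G$, the conjunction of
\textup{(G1)--(G3)} is good, and so is generality.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use repeatedly that a proper image of an analytic set is analytic, and that
the complement of an analytic subset of a connected manifold is empty, or dense
and connected.

(a) The function $\psi$ is a section of $\cO(-\sum\zeta_j\cE_j)$. The pair
$(s,\psi)$ has graph $G_Z$ exactly when the restriction of this section to each
compact curve has only simple zeros, none of them at a double point of $s=0$.
This fails on an analytic subset of $T$. Over the complement we have an
equisingular family with graph $G_Z$, to which (b) applies by induction.

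(b) As we just saw, (G1) holds on the complement $T_1$ of an analytic set. Over
$T_1$, take the relative divisor of zeros of $d\tau/\tau$ on a dicritical $\cE_i$
and remove its fixed part at the zones. What remains is finite over $T_1$.
Condition (G2) fails exactly when a fibre of one of these divisors has a multiple
point, contains a flat node, or contains a point at which $d\tau$ vanishes on the
surface. So (G2) holds on the complement $T_2$ of an analytic subset of $T_1$. On
$T_2$ the values of $\tau$ at the special sets are locally holomorphic functions,
so (G3) fails on an analytic subset of $T_2$. Condition (G4) is covered by (a).
\end{proof}

We now explain how to change $\psi$ near a special set $P$ without changing
$\varphi$ elsewhere. Let a dicritical curve $E_i$ meet $P$ at a point $o$, and
let $n\ge1$ be the order of $\psi|_{E_i}$ at $o$. Choose coordinates at $o$ with
$E_i=\{y_1=0\}$ and $s=y_1^{e}y_2^{e'}$, where $e'=0$ if $P$ is a free critical
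point. Near a small circle in $E_i$ around $o$, the function $\psi/y_2^n$ has a
holomorphic logarithm $\Lambda$. Then $z_1=y_1\exp(-e'\Lambda/(en))$ and
$z_2=y_2\exp(\Lambda/n)$ are coordinates near this circle, and
\begin{equation}\label{collar}
s=z_1^ez_2^{e'},\qquad\psi=z_2^n .
\end{equation}

\begin{Lemma}\label{surgery}
\begin{enumerate}
\item[(a)] Suppose that for each special set $P$ we are given a deformation, over
a common polydisc, of a neighbourhood of $P$ and of the functions $s,\psi$, in
which the divisor of $s$ keeps its multiplicities and has relative normal
crossings. Then, over a smaller polydisc, these deformations are induced by an
equisingular deformation of $\varphi$ which is trivial outside small
neighbourhoods of the special sets.
\item[(b)] Let $\psi'$ be a function near $P$ which vanishes on $P$ and has the
same orders $n$ as $\psi$. Then there is a morphism with graph $G$ which has
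$\varphi_P=(s,\psi')$, has the same value $\tau(P)$, and agrees with $\varphi$
outside a small neighbourhood of $P$. It has no new special sets.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cut $E$ along the circles $z_1=0$, $|z_2|=r$, for a small $r$. In (a) the
coordinates $y_1,y_2$ and the logarithm $\Lambda$ can be chosen holomorphic in
the parameters. So the deformed pair has the form \eqref{collar} near each
circle, and so does the constant family on the outer side. Identify the points of
the two sides which have the same coordinates $z_1,z_2$ and the same parameters.
On the piece containing $P$, define $g_t,f_t$ by \eqref{toric} from $s_t$ and
$\tau_t=\tau(P)+\psi_t$. As $\tau_t$ is a unit, their divisors are as required in
Subsection~\ref{reglue}.

In (b) the pair $(s,\psi')$ also has the form \eqref{collar}, in its own
coordinates, and we glue in the same way without parameters. For small $r$ the
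function $\psi'|_{E_i}$ has no critical point in the punctured discs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
We argue by induction, and first choose a deformation near each special set $P$.

If $P$ is a point, let $x_1,x_2$ be local coordinates at it, and leave the
surface and $s$ undeformed. If $P=Z$ is a zone, take a function $x_1$ near $Z$
such that $(s,x_1)$ has graph $G_Z$. Complete it to generators $x_1,\dots,x_N$ of
the maximal ideal of the contracted germ. By induction $(s,x_1)$ has an
equisingular deformation $\cU_Z$ over a disc $T_Z$ whose general members are
dense. By Lemma~\ref{extend}, after shrinking $T_Z$, the functions
$\psi,x_2,\dots,x_N$ extend to $\cU_Z$. Subtracting functions of the parameter,
we make them vanish on the compact curves.

In both cases replace $\psi$ by
\[
\psi_w=\psi+w_0+\sum_{k\ge1}w_kx_k ,
\]
with separate parameters $w$ for each $P$. Lemma~\ref{surgery}(a) gives an
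equisingular deformation of $\varphi$ over a polydisc $T$. The coordinates of $T$
are all the $w_k$ and the parameters of the discs $T_Z$.

\smallskip
\emph{Conditions \textup{(G1)} and \textup{(G4)} hold on a dense open subset of
$T$.} For a zone $Z$, apply Lemma~\ref{open}(a) to the function
$w_*\psi+\sum_{k\ge1}w_kx_k$ over $T_Z\times\bC^{N+1}$. The condition in that
lemma holds for the function $x_1$ at suitable points of $T_Z$. So it holds on a
dense open set. This set is invariant under multiplication of
$(w_*,w_1,\dots,w_N)$ by nonzero constants. Hence it meets the slice $w_*=1$ in a
dense open set. The constant $w_0$ does not affect $\varphi_Z$.

\smallskip
\emph{Conditions \textup{(G1)--(G3)} hold at some point of $T$.} Set the
parameters of the discs $T_Z$ equal to zero. Since the $x_k$ generate
$\cO(-F_Z)$, Bertini's theorem gives (G1) for almost all $w$.

All the special sets of the deformed morphism lie near the original ones. Near
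$P$, and outside $P$ if it is a zone, the map $x=(x_k)_{k\ge1}$ is an injective
immersion. By Sard's theorem, for almost all $w$ the restrictions of $\psi_w$ to
the dicritical curves have only simple critical points there. They are also
unramified at a flat node, as this excludes only two hyperplanes of values of
$w$. At a given point, the equation $d\psi_w=0$ imposes two independent linear
conditions on $w$. So for almost all $w$ it has no solution on the dicritical
curves outside the zones. This gives (G2).

Near a value of $w$ satisfying (G1) and (G2), each special set $P'$ close to $P$
moves holomorphically. It is either fixed or a critical point of the restriction
of $\psi_w$ to a curve, so
\[
\partial\bigl(\psi_w(P')\bigr)/\partial w_k=x_k(P')\qquad(k\ge1).
\]
The vectors $x(P')$ are pairwise different, that of a zone being $0$. So a small
change of $w$ makes the values $\psi_w(P')$ pairwise different. The independent
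constants $w_0$ then separate the values coming from different sets $P$. This
gives (G3).

\smallskip
By Lemma~\ref{open}(b), conditions (G1)--(G3) hold on a dense open subset of $T$.
So $T$ contains a general member. Restrict the family to the linear disc through
the origin and this member, and apply Lemma~\ref{open}(b) once more.
\end{proof}

\begin{Example}\label{elliptic}
Let $G$ consist of a rational curve $E_0$ with $E_0^2=-2$ and an elliptic curve
$E_1$ with $E_1^2=-1$, meeting at a point $p$. Let $E_0$ carry two simple arrows
of $g$ and two of $f$. Then $a_i=b_i=2$, the function $\tau=f/g$ has degree two
on $E_0$, and $E_1$ is a non-rational zone. This graph is realized by
\begin{align*}
\varphi_1&=(x^2+y,\;x^2-y)&&\text{on }\{z^2=y^3+x^{12}\},\\
\varphi_2&=(y^2-x^2,\;y^2-x^2+xy)&&\text{on }\{z^2=x^4-y^8\}/\{\pm1\},
\end{align*}
as one sees from the resolutions of these weighted homogeneous surfaces. By
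\cite[Theorem 4]{DM1}, the slopes of the tangents of the discriminant are exactly
the values of $\tau$ on the special sets.

The line bundle $\cO(E_0+E_1)|_{E_1}$ has trivial square, so whether it is
trivial does not change in a deformation. For $\varphi_1$ it is trivialized by
$x$. Then $\cO(-E_1)|_{E_1}=\cO(p)$, whose sections vanish at $p$. So a function
vanishing on $E_1$ has order at least two on $E_0$ at $p$, and $p$ is one of the
two critical points of $\tau|_{E_0}$. Hence all deformations of $\varphi_1$ have
discriminants with two tangents.

For $\varphi_2$ the function $w=x/y$ is a coordinate on $E_0$ centred at $p$, and
$\tau=1+w/(1-w^2)$. There are three special sets, with the values $1$ and
$1\pm i/2$. Hence all small deformations of $\varphi_2$ have discriminants with
three tangents. No single type is generic in this class.
\end{Example}

\section{The classical case}\label{classical}

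Let $X=\bC^2$, let $f=0$ be reduced and singular, and let $\ell=0$ be smooth and
not a branch of $f=0$. Let $G$ be the minimal resolution graph of $(\ell,f)$. It
is classical (see \cite{W}) that the complement of the trunk consists of chains
of curves of self-intersection at most $-2$. Each chain is attached to the trunk
by one end, and a curve of the trunk carries at most one chain.

\begin{Lemma}\label{trunk}
The quotient increases strictly along the trunk, going away from the arrow of
$\ell$. The curves of the trunk are dicritical, and on each of them $\tau$ has a
single pole. The zones are the dead arcs, and there are no flat nodes.
\end{Lemma}

\begin{proof}
For adjacent components put $\delta_{ij}=a_ib_j-a_jb_i$. By \eqref{balance},
$\sum_j\delta_{ij}=0$ for every compact $E_i$. If $D_j$ is an arrow of $f$, then
$\delta_{ij}=a_i>0$. Orient the tree away from the arrow of $\ell$. Then the
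value of $\delta$ on an edge is the sum of its values on the arrows of $f$ beyond
that edge. So it is positive on the trunk and zero elsewhere. All the assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We compute $R(G)$. A curve $E_i$ of the trunk gives $k_i-2=d_i$ polynomials
$u^{q_i}(c+u^{1/a_i})$.

Let $Z=E_1\cup\dots\cup E_m$ be a dead arc of quotient $q=L/M$, attached to $E_0$
by $E_1$, and put $\beta_j=-E_j^2\ge2$. We have $e_{j-1}+e_{j+1}=\beta_je_j$ with
$e_{m+1}=0$, so $e_0>e_1>\dots>e_m$. The fundamental cycle is $\sum E_j$. Hence
the quotients in $G_Z$ are the pairwise different numbers $1/e_j$, and $G_Z$ has
neither zones nor flat nodes. The neighbours of $E_j$ in $Z$ and its
$-F_Z\cdot E_j$ new arrows are $\beta_j$ in number, and $E_1$ also carries the
arrow of $s$. So $E_j$ contributes $d_j$ polynomials $u^{1/e_j}(c'+u^{1/e_j})$ to
$R(G_Z)$. As $Me_j=a_j$, the corresponding elements of $R(G)$ are
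\[
u^q\bigl(c+c'u^{1/a_j}+u^{2/a_j}\bigr).
\]
The first two terms of the elements of $R(G)$ already determine all the contact
orders between their conjugates. These orders are the same for all constants
$c,c'$ as in the statement.
\end{proof}

Let $f$ be irreducible and transverse to $\ell$, with semigroup
$\langle\bar b_0,\dots,\bar b_p\rangle$. Put $l_k=\gcd(\bar b_0,\dots,\bar b_k)$
and $n_k=l_{k-1}/l_k$. For a fixed $k\in\{1,\dots,p\}$ define integers
$\nu_0>\nu_1>\dots>\nu_m=1>\nu_{m+1}=0$ and $\beta_j\ge2$ by
\[
\nu_0=n_k,\qquad \nu_1\bar b_k/l_k\equiv-1\pmod{n_k},\qquad
\nu_{j+1}=\beta_j\nu_j-\nu_{j-1}.
\]
In the resolution of a branch the trunk is a chain and there are $p$ dead arcs.
The $k$-th has self-intersections $-\beta_j$ and orders
$(a_j,b_j)=\nu_j\,(n_1\cdots n_{k-1},\,\bar b_k)$. So Theorem~\ref{C} takes the
following form.

\begin{Corollary}
The generic discriminant of a branch has the type of the curve which has, for
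each $k$ and $j$, exactly $\beta_j-2$ branches \textup($\beta_1-1$ if
$j=1$\textup) of the form
\[
u=t^{\,n_1\cdots n_{k-1}\nu_j},\qquad
v=t^{\,\bar b_k\nu_j}+c'\,t^{\,\bar b_k\nu_j+1},
\]
with pairwise different $c'>0$.
\end{Corollary}

\begin{Example}
For $\langle5,8\rangle$ we have $(\nu_j)=(5,3,1)$ and $(\beta_j)=(2,3)$, which
gives the branches $(t^3,t^{24}+t^{25})$ and $(t,t^8+2t^9)$. For
$\langle8,12,26,53\rangle$ we get the type of $(t,t^{12})$,
$(t^2,t^{26}+t^{27})$ and $(t^4,t^{53})$. For $\langle3,b\rangle$ we get one
branch with semigroup $\langle2,2b+1\rangle$ if $b\equiv1\pmod3$, and two smooth
branches with intersection number $b+1$ if $b\equiv2\pmod3$. These are the types
found in \cite{GH} for the least Zariski invariant.
\end{Example}

\section{Constancy of the topological type}\label{constancy}

We keep the setting of Section~\ref{classical}. To each compact edge of the
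jacobian Newton diagram attach its inclination $q=L/M$ and its lattice length
$m_q$. Thus its horizontal and vertical projections have lengths $m_qL$ and
$m_qM$. These numbers are the same for the whole equisingularity class
\cite{Gw}. We show that every class also contains a discriminant which is as
degenerate as its diagram permits.

\begin{Proposition}\label{worst}
The equisingularity class of $(\ell,f)$ contains a morphism whose discriminant is
$\prod_q(v^M-u^L)^{m_q}$.
\end{Proposition}

\begin{proof}
Let $E_i$ be a curve of the trunk. The orders $n_1,\dots,n_k$ of the zeros of
$\tau|_{E_i}$ are determined by $G$. We claim that there are a polynomial $H_i$
with roots of these multiplicities and a point $p_i$ with $H_i(p_i)=1$, such that
$H_i$ has no critical point other than its roots and possibly $p_i$. For $k=1$
take $z^{n_1}$. For $k>1$ take a permutation of $n=\sum n_j$ letters with cycles
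of lengths $n_1,\dots,n_k$, and a $k$-cycle meeting each of these cycles once.
Their product is an $n$-cycle. Riemann's existence theorem gives a cover of the
line with these monodromies over $0$ and $1$, totally ramified over $\infty$. It
has genus zero because $(n-k)+(k-1)+(n-1)=2n-2$. This proves the claim.

By plumbing, realize $G$ so that on each $E_i$ of the trunk the adjacent
components of the trunk pass through the pole and the corresponding roots of
$H_i$. Attach the dead arc, if there is one, at $p_i$. The two divisors
prescribed by $G$ are principal. We obtain a morphism $(\ell,f)$ of the class for
which $\tau|_{E_i}$ is proportional to $H_i$.

Separate the resolution into neighbourhoods of the curves of the trunk, each
taken with its dead arc. On each of them multiply $f$ by a constant so that
$\tau|_{E_i}=H_i$. At a double point $E_i\cap E_j$ of the trunk we have
$\delta_{ij}\ne0$. So each of the two neighbourhoods has coordinates there in
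which $\ell=z_1^{a_i}z_2^{a_j}$ and $f=z_1^{b_i}z_2^{b_j}$. Plumb the
neighbourhoods together again through these coordinates. Now every special set
$P$ is a point $p_i$ or a dead arc attached at $p_i$, and $\tau(P)=1$.

Let $n$ now be the order of $H_i-1$ at $p_i$. We apply Lemma~\ref{surgery}(b) at
each $P$. If $P$ is a point, choose coordinates with $s=z_1^{e_i}$ and take
$\psi'=z_2^n$. If $P=E_1\cup\dots\cup E_m$ is a dead arc, define
\[
\mu_0=0,\qquad\mu_1=n,\qquad\mu_{j+1}=-E_j^2\,\mu_j-\mu_{j-1}.
\]
This sequence is strictly increasing. Let $C$ be a smooth germ transverse to
$E_m$ at a smooth point of $D$. The divisor $\sum_{j\le m}\mu_jE_j+\mu_{m+1}C$
has intersection number zero with each $E_j$, so it is the divisor of a function
$\psi'$. The graph of $(s,\psi')$ is a chain of rational curves with strictly
increasing quotients $\mu_j/e_j$ and with $k_j=2$. So $(s,\psi')$ has no special
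sets, and by Lemma~\ref{special} the form $ds\wedge d\psi'$ vanishes only on
$s\psi'=0$. The same is clear when $P$ is a point.

Therefore, near each special set, the critical curve of the new morphism lies in
$\tau=1$. Its image lies in $v^M=u^L$, and the multiplicities are given by the
Newton diagram.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
If every $m_q$ equals $1$, then every discriminant in the class has exactly one
branch $u=t^M$, $v=ct^L+\cdots$ for each edge. This determines its topological
type.

Otherwise Proposition~\ref{worst} gives a morphism $(x,f)$ in the class whose
discriminant is not reduced. Let $\cD(u,v,w)$ be the Weierstrass polynomial in
$v$ whose roots are the critical values, near the origin, of
$y\mapsto f(u,y)+wy$. Let $p=\ord f(0,y)\ge2$. For $u=0$ these roots have the
leading terms $cw^{p/(p-1)}$, with $p-1$ different values of $c$. So the
discriminant of $\cD(u,v,w)$ with respect to $v$ is a nonzero series in $u,w$. It
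vanishes identically on only finitely many of the curves $w=u^N$.

For large $N$ the morphism $(x,f+x^Ny)$ is equisingular to $(x,f)$, and its
discriminant $\cD(u,v,u^N)$ is reduced. These discriminants agree with the
non-reduced series $\cD(u,v,0)$ to higher and higher order. By finite
determinacy their Milnor numbers tend to infinity. So they have infinitely many
topological types.
\end{proof}

\end{document}
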